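\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\be{\mathbf{e}}
\def\bX{\mathbf{X}}

\begin{document}

\begin{center}
{\Large{\bf A short proof of the minimax lower bounds for sparse PCA}}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the lower bounds of Birnbaum,
Johnstone, Nadler and Paul for estimating an $l_q$-sparse eigenvector of a
spiked covariance matrix. All their sparsity regimes follow from one
finite-sample inequality with an explicit constant. The proof uses no packing
set, no counting argument and no reduction to testing. It compares two power
series to show that a sparse random unit vector is sub-Gaussian, and then
applies the inequality $e^u\geq 1+u$.
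\end{abstract}

\section{Introduction}

Principal components analysis (PCA) estimates the leading eigenvectors of a
covariance matrix by their sample versions. When the dimension $N$ is
comparable to the sample size $n$ these estimates are inconsistent, but
consistent estimation becomes possible again if the eigenvectors are sparse
\citep{JL2009}. This raises the question of \textit{how small the worst case
error can be for a given degree of sparsity}.

\citet{BJNP}, building on \citet{PJ2012}, bounded this error from below for
each eigenvector of a spiked covariance matrix, under $l_q$ constraints with
$0<q<2$. Their main result has two parts, Theorems 2 and 3 of the March 2012
preprint, whose terminology we follow. The first covers the \textit{dense},
\textit{sparse} and \textit{weak signal} settings. It is proved by applying
Fano's lemma to a sphere packing taken from the theory of kissing numbers. The
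second gains a power of $\log N$ in the \textit{ultra-sparse} setting. It
requires in addition a packing of supports, whose size is estimated by a
counting lemma and Stirling's formula.

Other proofs of such bounds have the same structure. \citet{VL2012,VL2013}
combine Fano's lemma with local packing sets, and \citet{CMW2013} combine it
with local metric entropy. For sparse normal means, \citet{DW2013} avoid
packings by a distance-based Fano inequality, but must still count the points
in a Hamming ball. The general bounds of \citet{CGZ2016} likewise call for a
small ball estimate. \citet{Wahl2021} uses a van Trees inequality on the
orthogonal group, for eigenspaces without sparsity constraints.

In this paper we prove both parts of the result of \citet{BJNP} without any of
these tools. We take $k$ blocks of $d$ coordinates, and place an entry
$\pm k^{-1/2}$ at random in each block. A termwise comparison of power series
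shows that the resulting unit vector is sub-Gaussian with variance proxy
$1/(k\log(ed))$. This one estimate replaces both packings, and a change of
measure turns it directly into a bound on the mean squared error. The regimes
then differ only in the choice of $d$; see Table \ref{T:regimes}. The additive
$\log 2$ of Fano's lemma never appears, so neither $k$ nor $d$ has to be large.

Several ingredients are borrowed. The way we perturb a coordinate vector, and
the resulting Kullback-Leibler divergence, are those of \citet{BJNP}. The prior
with one spike per block is familiar from sparse normal means
\citep{Johnstone2019}. That a rarely nonzero scalar variable has a
logarithmically small variance proxy goes back to \citet{KS1998}. The change of
measure is the elementary half of the Donsker-Varadhan formula. It was used for
Bayes risks by \citet{Zhang2006} and \citet{Majumdar2023}, and together with
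sub-Gaussianity by \citet{RZ2016} and \citet{XR2017}. Closest in technique is a
lemma of \citet{SYM2026}, who bound the posterior mean of a uniform point on the
sphere in this way. Our contribution is the observation that the signed block
prior satisfies an equally simple sub-Gaussian bound, which already contains the
logarithmic price of sparsity. Everything needed for the theorems is proved
below.

Section \ref{sec:model} fixes the model, Section \ref{sec:lower} states the
bounds, and Section \ref{sec:summary} discusses them. The theorems are proved
in Appendix \ref{sec:proofs}, and the two lemmas they use in Appendix
\ref{sec:lemmas}.

\begin{table}[!t]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & {\bf dense} & {\bf sparse} & {\bf ultra-sparse} \\ \hline
Block length $d$ & $1$ & $1$ & $N^{\alpha/9}$ \\ \hline
Number of blocks $k$ & $N$ & $n^{q/2}$ & $(n/\log N)^{q/2}$ \\ \hline
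{\bf Lower bound} & $N/n$ & $n^{-(1-q/2)}$ & $(\log N/n)^{1-q/2}$ \\ \hline
\end{tabular}
\caption{Orders of magnitude for a fixed $l_q$ radius. In each column the lower
bound is of order $k\log(ed)/n$. The exponent $\alpha$ is that of Theorem
\ref{th:ultra}.}
\label{T:regimes}
\end{center}
\end{table}

\section{Problem setup}\label{sec:model}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius
norm, and $\be_1,\ldots,\be_N$ for the standard basis of $\mathbb{R}^N$. The
data $\bX=(X_1,\ldots,X_n)$ are independent centered Gaussian vectors in
$\mathbb{R}^N$ with covariance
\begin{equation}\label{eq:model}
\Sigma = I+\sum_{\mu=1}^M\lambda_\mu\theta_\mu\theta_\mu^T .
\end{equation}
Here $M<N$, $\lambda_1>\cdots>\lambda_M>0$, and $\theta_1,\ldots,\theta_M$ are
orthonormal. In asymptotic statements $M$ is fixed and $N=N(n)\to\infty$.

\subsection{The loss function}

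The target is a single eigenvector $\theta_\nu$, for any given $\nu\leq M$, and
an estimator is a unit vector $\widehat\theta_\nu(\bX)$. As the sign of
$\theta_\nu$ cannot be identified, error is measured by
\begin{equation}\label{eq:loss}
L(a,b)=2(1-|\langle a,b\rangle|).
\end{equation}

\subsection{The sparsity constraint}

Fix $0<q<2$ and radii $C_1,\ldots,C_M\geq1$, with $C_\nu>1$. The radii may
depend on $n$. Let $\Theta$ be the set of orthonormal $M$-tuples with
$\sum_j|\theta_{\mu j}|^q\leq C_\mu^q$ for every $\mu$. We define
$\bar C_\nu>0$ and the minimax risk by
\[
\bar C_\nu^q=C_\nu^q-1,\qquad
R_\nu^*=\inf_{\widehat\theta_\nu}\,\sup_{\Theta}\,
\E L(\widehat\theta_\nu,\theta_\nu).
\]

\section{Lower bounds on the minimax risk}\label{sec:lower}

The sample size and the eigenvalue enter only through the noise level
$\tau_\nu>0$, given by
\[
\tau_\nu^2=\frac{1+\lambda_\nu}{n\lambda_\nu^2}.
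\]
In the following inequality, $t$ should be thought of as the size of an entry
that can be hidden among $d$ coordinates.

\begin{theorem}\label{th:main}
Let $d$ be an integer with $1\leq d\leq N-M$, and let $t>0$ satisfy
$t^2\leq\tau_\nu^2\log(ed)$. Then
\begin{equation}\label{eq:main}
R_\nu^*\geq\frac1{16}\min\Big\{1,\ \bar C_\nu^q\,t^{2-q},\
\frac{N-M}{d}\,t^2,\ \bar C_\nu^2\Big\}.
\end{equation}
\end{theorem}

The next two theorems are Theorems 2 and 3 of \citet{BJNP}, with the constant
made explicit. To state them in the original normalization, put
$c_1=\log(9/8)$, $a_q=(2/9)^{1-q/2}$, $A_q=1/(a_qc_1^{q/2})$, and
\[
m_\nu=A_q(\bar C_\nu/\tau_\nu)^q,\qquad N'=c_1(N-M).
\]

\begin{theorem}\label{th:three}
Let $\delta_n=\min\{\tau_\nu^2N',\ \tau_\nu^2m_\nu,\ 1\}$. For all $n\geq1$ and
$N>M$,
\begin{equation}\label{eq:bound}
R_\nu^*\geq B_1\delta_n,\qquad B_1=\frac{\min\{1,\bar C_\nu^2\}}{144}.
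\end{equation}
If $m_\nu\geq9$, one may take $B_1=1/144$.
\end{theorem}

The three terms in $\delta_n$ give the dense, sparse and weak signal settings,
in that order. For the ultra-sparse setting, fix $\alpha\in(0,1)$ and put
\[
\bar\tau_\nu^2=\frac\alpha9\,\tau_\nu^2\log N,\qquad
\bar m_\nu=a_q^{-1}(\bar C_\nu/\bar\tau_\nu)^q .
\]

\begin{theorem}\label{th:ultra}
Suppose that $\bar m_\nu=O(N^{1-\alpha})$ as $n,N\to\infty$, and that
eventually $\bar m_\nu\bar\tau_\nu^2\leq1$. Then \eqref{eq:bound} holds for all
large $n$ with
\begin{equation}\label{eq:ultra}
\delta_n=\bar m_\nu\bar\tau_\nu^2
=a_q^{-1}\bar C_\nu^q\Big(\frac\alpha9\,\tau_\nu^2\log N\Big)^{1-q/2}.
\end{equation}
If $\bar m_\nu\geq9$, one may take $B_1=1/144$.
\end{theorem}

When $C_\nu$ stays away from $1$, the rate \eqref{eq:ultra} agrees up to a
constant factor with $C_\nu^q(\tau_\nu^2\log N)^{1-q/2}$, the other form in
which \citet{BJNP} display it.

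\begin{remark}
The factor $B_1$ is bounded below if either $C_\nu$ stays away from $1$ or the
effective dimension ($m_\nu$ or $\bar m_\nu$) is at least $9$. A condition of
the second kind is implicit in the original proof, which needs the dimension of
the packing to exceed a large constant. Some such condition is necessary. Take
$M=1$, $N=n$, $\lambda_1$ fixed and $\bar C_1=1/n$. If $a$ is the largest
absolute entry of $\theta_1$ and $r=\sqrt{1-a^2}$, the constraint gives
$1\leq a^{2-q}C_1^q$ and $r^q-r^2\leq\bar C_1^q$, so $r=O(1/n)$ uniformly on
$\Theta$. The largest sample variance locates that entry except with
exponentially small probability. Hence $R_1^*=O(n^{-2})$, whereas
$\delta_n\asymp n^{-1-q/2}$ in Theorem \ref{th:three}.
\end{remark}

\section{Summary and Discussion}\label{sec:summary}

The lower bounds of \citet{BJNP} are the cases $d=1$ and
$d=\lceil N^{\alpha/9}\rceil$ of Theorem \ref{th:main}. Other block lengths
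interpolate between them. Suppose that $x=(\bar C_\nu/\tau_\nu)^q$ lies in
$[1,N-M]$, and take $d=\lfloor(N-M)/x\rfloor$ and $t^2=\tau_\nu^2\log(ed)$.
Then $(N-M)/d\geq x\geq(\bar C_\nu/t)^q$, so that
\[
R_\nu^*\geq\frac1{16}\min\Big\{1,\
\bar C_\nu^q\big(\tau_\nu^2\log(ed)\big)^{1-q/2},\ \bar C_\nu^2\Big\}.
\]
Thus a growing logarithmic factor appears as soon as $m_\nu=o(N)$. A factor of
this form is known from \citet[Theorem 2]{CMW2013}, who treat principal
subspaces over weak $l_q$ balls. Here it requires no further argument. We have
not revisited the results of \citet{BJNP} on particular estimators, which play
no part in the minimax lower bounds.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Proofs}\label{sec:proofs}

We drop the subscript $\nu$ from $\lambda_\nu$, $\tau_\nu$ and $\bar C_\nu$.

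\subsection*{The prior}

Let $k,d$ be positive integers with $kd\leq N-M$, and fix $k$ disjoint blocks
of $d$ indices in $\{M+1,\ldots,N\}$. Draw an index $J_b$ from block $b$ and a
sign $\varepsilon_b$, all uniformly and independently. For $0<r<1$, define the
unit vectors
\[
z=\frac1{\sqrt k}\sum_{b=1}^k\varepsilon_b\be_{J_b},\qquad
\theta^z=\sqrt{1-r^2}\,\be_\nu+rz .
\]
Let $p_0$ be the density of $\bX$ when $\theta_\mu=\be_\mu$ for all $\mu$. Let
$p_z$ be the density when $\theta_\nu$ alone is changed to $\theta^z$, which
preserves orthonormality. We need one fact about the prior and one about the
model. Both are proved in Appendix \ref{sec:lemmas}.

\begin{lemma}\label{lem:mgf}
Let $D=k\log(ed)$. Then $\E e^{\langle x,z\rangle}\leq e^{\|x\|^2/(2D)}$ for
every $x\in\mathbb{R}^N$.
\end{lemma}

\begin{lemma}\label{lem:kl}
For every value of $z$, $\int p_z\log(p_z/p_0)=r^2/(2\tau^2)$.
\end{lemma}

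\subsection*{Proof of Theorem \ref{th:main}}

We first show that, for $d$ and $t$ as in the theorem and any positive integer
$k$,
\begin{equation}\label{eq:core}
R_\nu^*\geq\tfrac18\min\{1,kt^2\}\qquad\text{whenever}\quad
kd\leq N-M\ \text{ and }\ kt^q\leq\bar C^q .
\end{equation}
Take $r^2=\frac12\min\{1,kt^2\}$. Then
$\sum_j|\theta^z_j|^q\leq1+kt^q\leq C_\nu^q$, so the prior is supported on
$\Theta$. Below, $\E$ refers to drawing $z$ and then $\bX\sim p_z$.

Let $a=a(\bX)$ be any estimator of $\theta_\nu$. Define an estimator
$\widehat z$ of $z$ by $\widehat z_\nu=0$ and
$\widehat z_j=a_\nu a_j/(r\sqrt{1-r^2})$ for $j\neq\nu$. Keeping only the
off-diagonal entries in row and column $\nu$ of the matrix below, we get
\begin{equation}\label{eq:reduce}
L(a,\theta^z)\geq1-\langle a,\theta^z\rangle^2
=\tfrac12\|aa^T-\theta^z(\theta^z)^T\|_F^2
\geq r^2(1-r^2)\|\widehat z-z\|^2 .
\end{equation}

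Now put
\[
W=\frac D2\big(1-\|\widehat z-z\|^2\big)
=\langle D\widehat z,z\rangle-\frac D2\|\widehat z\|^2 .
\]
For each fixed value of the data, Lemma \ref{lem:mgf} with $x=D\widehat z$ says
that the prior average $\E_ze^W$ is at most $1$. By $1+u\leq e^u$,
\[
1+\E\Big[W-\log\frac{p_z}{p_0}(\bX)\Big]
\leq\E\Big[e^W\frac{p_0}{p_z}(\bX)\Big]=\int p_0\,\E_ze^W\leq1 .
\]
Lemma \ref{lem:kl} therefore gives $\E W\leq r^2/(2\tau^2)$. Since
$2r^2\leq kt^2\leq\tau^2D$, this means that
\[
\E\|\widehat z-z\|^2\geq1-\frac{r^2}{\tau^2D}\geq\frac12 .
\]
By \eqref{eq:reduce} and $r^2\leq\frac12$, the average risk of $a$ is at least
$r^2/4$. This proves \eqref{eq:core}.

It remains to choose $k$. If $t\leq\bar C$, then
$\kappa=\min\{(\bar C/t)^q,(N-M)/d\}\geq1$, and we use \eqref{eq:core} with
$k=\lfloor\kappa\rfloor\geq\kappa/2$. If $t>\bar C$, we use it with $k=1$ and
with $\bar C$ in place of $t$. Either way \eqref{eq:main} follows.
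\hfill$\Box$

\subsection*{Proof of Theorems \ref{th:three} and \ref{th:ultra}}

Note that $1/9\leq c_1\leq1$, and hence $a_q^{-1}\leq A_q\leq9$. For Theorem
\ref{th:three}, apply Theorem \ref{th:main} with $d=1$ and $t=\tau$. For
Theorem \ref{th:ultra}, apply it with $d=\lceil N^{\alpha/9}\rceil$ and
$t=\bar\tau_\nu$. Here $t^2\leq\tau^2\log d$, and both $d$ and $d\bar m_\nu$
are $o(N)$, hence at most $N-M$ for large $n$.

In both cases, each of the first three terms of the minimum in \eqref{eq:main}
is at least $\delta_n/9$. The fourth is at least $\bar C^2\delta_n$, because
$\delta_n\leq1$. This gives \eqref{eq:bound}. If $m_\nu\geq9$, respectively
$\bar m_\nu\geq9$, then $\bar C\geq t$, so the fourth term is at least the
second and can be omitted. \hfill$\Box$

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:mgf}}

Let $\ell=1+\log d$. For every integer $s\geq1$, the binomial theorem gives
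$\ell^s\leq s!\sum_{j\geq0}(\log d)^j/j!=s!\,d$. Also $(2s)!\geq2^s(s!)^2$.
Thus $d\,(2s)!\geq(2\ell)^ss!$, and for $y\in\mathbb{R}^d$,
\[
\frac1d\sum_{j=1}^d\cosh y_j
=1+\sum_{s\geq1}\frac{\sum_jy_j^{2s}}{d\,(2s)!}
\leq1+\sum_{s\geq1}\frac{\|y\|^{2s}}{(2\ell)^ss!}
=e^{\|y\|^2/(2\ell)} .
\]
When $y$ is the restriction of $x/\sqrt k$ to block $b$, the left side is
$\E\exp(\varepsilon_bx_{J_b}/\sqrt k)$. Multiplying over the $k$ independent
blocks proves the lemma. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:kl}}

In model \eqref{eq:model}, $\det\Sigma$ does not depend on the eigenvectors,
and $\Sigma^{-1}=I-\sum_\mu\frac{\lambda_\mu}{1+\lambda_\mu}
\theta_\mu\theta_\mu^T$. Hence
\[
\log\frac{p_z}{p_0}(\bX)=\frac{\lambda}{2(1+\lambda)}\sum_{i=1}^n
\big(\langle X_i,\theta^z\rangle^2-\langle X_i,\be_\nu\rangle^2\big).
\]
Under $p_z$ the two squares have means $1+\lambda$ and $1+\lambda(1-r^2)$. The
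expectation is therefore $n\lambda^2r^2/(2(1+\lambda))=r^2/(2\tau^2)$.
\hfill$\Box$

\end{document}
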